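\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MST}{\mathrm{MST}}
\newcommand{\SMT}{\mathrm{SMT}}
\newcommand{\cT}{\mathcal{T}}

\title{A 3-Approximation of the $\frac{2\pi}{3}$-MST}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning tree of a planar point set $P$ is an $\alpha$-spanning tree ($\alpha$-ST) if the edges at each vertex fit into a cone of angle $\alpha$. We prove that every set of $n$ points has a $\frac{2\pi}{3}$-ST whose weight is at most 3 times that of its unconstrained minimum spanning tree, and that such a tree can be found in $O(n\log n)$ time. The earlier bounds were $6$ (Aschner and Katz), $\frac{16}{3}$ (Biniaz et al.) and $4$ (Ashur and Katz).

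The bound follows from a linear-time algorithm that turns any tree $T$ connecting $P$, possibly with Steiner points, into a $\frac{2\pi}{3}$-ST of weight at most $3\omega(T)-\omega(\Pi)$, where $\omega$ denotes total length and $\Pi$ is a longest path in $T$. When $T$ is a path, this is the optimal factor 2 of Ashur and Katz. We also show that the factor 2 does not extend from paths to trees if all angles must be strictly smaller than $\frac{2\pi}{3}$. Whether it extends when equality is allowed remains open.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n\ge 2$ points in the plane, and let $0<\alpha<2\pi$. A straight-line spanning tree of $P$ is an \emph{$\alpha$-spanning tree} ($\alpha$-ST) if, for every $p\in P$, some cone of angle $\alpha$ with apex $p$ contains all the edges incident to $p$. Edges may cross or overlap. The \emph{weight} $\omega(G)$ of a graph $G$ is the total length of its edges, and an \emph{$\alpha$-MST} is a lightest $\alpha$-ST.

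These trees were introduced by Aschner and Katz~\cite{AK} as a model for networks of directional antennas. They proved that finding a $\frac{2\pi}{3}$-MST is NP-hard. The usual benchmark is the Euclidean minimum spanning tree $\MST(P)$, and the basic question is how much the angle constraint can cost relative to it. Let $R(\alpha)$ be the supremum, over all $P$, of the ratio between the weights of an $\alpha$-MST and of $\MST(P)$. This ratio is unbounded for $\alpha<\frac{\pi}{2}$~\cite{AKM}. For every $\alpha<\pi$, equally spaced points on a line show that $R(\alpha)\ge 2$~\cite{BBLM}.

We study the case $\alpha=\frac{2\pi}{3}$. Aschner and Katz~\cite{AK} proved that $R(\frac{2\pi}{3})\le 6$. Biniaz et al.~\cite{BBLM} lowered the bound to $\frac{16}{3}$, and Ashur and Katz~\cite{AsK} lowered it to $4$, which is the best bound known to us. We prove that $R(\frac{2\pi}{3})\le 3$, by an $O(n\log n)$-time algorithm.

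Our main result is Theorem~\ref{thm:main}. It takes any tree $T$ that connects $P$, with or without Steiner points, and produces in linear time a $\frac{2\pi}{3}$-ST $\cT$ of $P$ with
\[
\omega(\cT)\le 3\omega(T)-\omega(\Pi),
\]
where $\Pi$ is a longest path in $T$. Hence the factor 3 holds even with respect to a Steiner minimal tree. If $T$ is a spanning path, then the bound is $2\omega(T)$ and $\cT$ is a 3-hop spanner of $T$. This special case is the main theorem of~\cite{AsK}, which thus receives a short new proof.

The construction has two ingredients. The first is a linking lemma (Lemma~\ref{lem:link}). Suppose that $P$ is divided into a sequence of clusters of at least two points each, and that each cluster already has a spanning tree with angles below $\frac{2\pi}{3}$. Then consecutive clusters can be joined by single edges without creating a larger angle. The edges are selected by \emph{maximizing} the length of the resulting path through the clusters, where edges inside a cluster count for half their length. The second ingredient is a way to form the clusters on the tree $T$ itself, so that they use at most half the weight of its inner part. Only afterwards are the clusters put in order.

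All three earlier algorithms first replace $\MST(P)$ by a spanning path of at most twice its weight, and then work with the path alone. Ashur and Katz observed that, in view of the line example and a lower bound of Fekete et al.~\cite{FKKRY} for spanning paths, two such independent stages cannot give a factor below 4. We avoid this barrier by choosing the clusters before the tree is doubled. Several ideas are taken from earlier work. Joining consecutive groups of points along a tour goes back to~\cite{AK}, and using pairs from the lighter half of the edges is due to~\cite{AsK}. Fekete and Woeginger~\cite{FW} used farthest points to obtain small angles. Our parity constraints define a join in the sense of Edmonds and Johnson~\cite{EJ}.

One would like to know whether $R(\frac{2\pi}{3})=2$. We do not settle this, and the gap that remains is $2\le R(\frac{2\pi}{3})\le 3$. We do show that the answer becomes negative if the angle is reduced at all. Theorem~\ref{thm:lower} gives a set of 49 points on which every $\alpha$-ST, for every $\alpha<\frac{2\pi}{3}$, weighs more than $2.003\,\omega(\MST(P))$. A proof of the value 2 would therefore have to use cones of angle exactly $\frac{2\pi}{3}$, which are not needed for paths.

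As for other angles, our upper bound holds for all $\alpha\ge\frac{2\pi}{3}$. For $\alpha\ge\pi$, a spanning path already gives the factor 2. Biniaz, Daliri and Moradpour~\cite{BDM} proved that $R(\frac{\pi}{2})\le 10$.

\section{Preliminaries}

\begin{definition}
A straight-line tree is \emph{narrow} if every two edges with a common endpoint form an angle strictly smaller than $\frac{2\pi}{3}$.
\end{definition}

\begin{claim}\label{clm:narrow}
A spanning tree of $P$ is narrow if and only if it is an $\alpha$-ST for some $\alpha<\frac{2\pi}{3}$.
\end{claim}

\begin{proof}
The `if' direction is immediate. For the converse, consider a vertex of a narrow tree, and measure directions from one of its edges. All its edges have directions in $(-\frac{2\pi}{3},\frac{2\pi}{3})$. Let $\delta<\frac{4\pi}{3}$ be the difference between the largest and the smallest direction. The two extreme edges form the angle $\min\{\delta,2\pi-\delta\}$, which is smaller than $\frac{2\pi}{3}$. As $2\pi-\delta>\frac{2\pi}{3}$, we get $\delta<\frac{2\pi}{3}$.
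\end{proof}

\begin{claim}\label{clm:cos}
Let $w,a,a'$ be distinct points.
\begin{enumerate}
\item[(i)] If $|wa'|\le |wa|+\frac12|aa'|$, then $\angle waa'<\frac{2\pi}{3}$.
\item[(ii)] If $|wa'|\le |wa|-\frac12|aa'|$, then $\angle waa'<\frac{\pi}{3}$.
\end{enumerate}
\end{claim}

\begin{proof}
Put $x=|wa|$ and $y=|aa'|$, and apply the law of cosines. If $\angle waa'\ge\frac{2\pi}{3}$, then $|wa'|^2\ge x^2+xy+y^2>(x+\frac y2)^2$. If $\angle waa'\ge\frac{\pi}{3}$, then $|wa'|^2\ge x^2-xy+y^2>(x-\frac y2)^2$.
\end{proof}

The next lemma contains all the remaining geometry needed for the upper bound.

\begin{lemma}\label{lem:link}
Let $Q_1,\ldots,Q_m$ be pairwise disjoint, non-empty, finite point sets, with $|Q_i|\ge2$ for $1<i<m$. Let $F_i$ be a narrow spanning tree of $Q_i$. Then there are points $b_i\in Q_i$ and $a_{i+1}\in Q_{i+1}$, for $1\le i<m$, such that $F_1,\ldots,F_m$ together with the \emph{links} $\{b_i,a_{i+1}\}$ form a narrow tree. If the sets have bounded size, then the links can be found in $O(m)$ time.
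\end{lemma}

\begin{proof}
Let $d_i(a,b)$ be the length of the path between $a$ and $b$ in $F_i$. Choose the endpoints of the links so as to maximize
\[
\Phi=\sum_{i=1}^{m-1}|b_ia_{i+1}|+\frac12\sum_{i=2}^{m-1}d_i(a_i,b_i).
\]
The resulting graph is a tree, and we need only check the angles that involve a link.

Let $\{w,a\}$ be a link with $a\in Q_i$, and let $a'$ be a neighbor of $a$ in $F_i$. Move the endpoint of this link from $a$ to $a'$. The term $d_i(a_i,b_i)$, if present, decreases by at most $|aa'|$. Since $\Phi$ cannot increase, $|wa'|-\frac12|aa'|\le|wa|$. By Claim~\ref{clm:cos}(i), the link and the edge $\{a,a'\}$ form an angle smaller than $\frac{2\pi}{3}$.

Now suppose that two links $\{w,a\}$ and $\{z,a\}$ share an endpoint. Then $a=a_i=b_i$ for some $1<i<m$. As $|Q_i|\ge2$, the point $a$ has a neighbor $a'$ in $F_i$. Moving either one of the two links from $a$ to $a'$ raises $d_i(a_i,b_i)$ from $0$ to $|aa'|$. Hence
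\[
|wa'|+\tfrac12|aa'|\le|wa| \qquad\text{and}\qquad |za'|+\tfrac12|aa'|\le|za|.
\]
By Claim~\ref{clm:cos}(ii), each link forms an angle smaller than $\frac{\pi}{3}$ with $\{a,a'\}$. Thus $\angle waz<\frac{2\pi}{3}$.

Finally, each term of $\Phi$ depends on two consecutive members of the sequence $b_1,a_2,b_2,\ldots,a_m$. So $\Phi$ can be maximized by dynamic programming along this sequence, in constant time per member when the sets have bounded size.
\end{proof}

For $m=2$ there is no restriction on the sizes. That is, any two narrow trees on disjoint point sets can be joined by one edge into a narrow tree.

\section{Replacing an arbitrary tree by a $\frac{2\pi}{3}$-tree}

A \emph{Steiner tree} for $P$ is a straight-line tree whose vertex set contains $P$ and whose leaves all belong to $P$. Every spanning tree of $P$ is a Steiner tree. Let $T$ be a Steiner tree for $P$, let $\Pi$ be a longest path in $T$, and let $s,t\in P$ be the leaves at its ends.

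We first normalize $T$ as an abstract weighted tree. We suppress each vertex of degree two that is not in $P$, adding the lengths of its two edges. We replace each inner vertex $p\in P$ by a new vertex, and attach $p$ to it by an edge of length zero. Neither $\omega(T)$ nor $\omega(\Pi)$ changes. Now the set of leaves is exactly $P$, and each inner vertex has degree at least 3. We regard the edges as intervals, and write $d(x,y)$ for the distance along $T$ between any two of its points. Clearly $|pp'|\le d(p,p')$ for $p,p'\in P$.

The \emph{core} $C$ is obtained from $T$ by deleting all the leaves other than $s$ and $t$. For a deleted leaf $p$, the \emph{base} of $p$ is its neighbor in $T$, and $h(p)$ is the length of its edge. Each of $s,t$ is its own base, and $h(s)=h(t)=0$. For $U\subseteq P$, put $h(U)=\sum_{p\in U}h(p)$. Then $\Pi\subseteq C$ and
\begin{equation}\label{eq:split}
\omega(T)=\omega(C)+h(P).
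\end{equation}

Let $k(v)$ be the number of points of $P$ whose base is $v$. A vertex $v$ of $C$ is \emph{free} if $v\in\{s,t\}$ or $k(v)\ge 2$, and it is \emph{constrained} otherwise. A constrained vertex has degree at least 3 in $T$, and therefore at least 2 in $C$. We root $C$ at $s$.

The algorithm has three phases. It selects a light set of core edges, uses these edges to form clusters, and links the clusters.

\subsection{Phase I}

Call a set $J$ of edges of $C$ \emph{admissible} if $\deg_J(v)\equiv k(v)\pmod 2$ for every constrained vertex $v$. In this phase we compute an admissible set $J$ of minimum weight.

\begin{claim}\label{clm:join}
There is an admissible set of weight at most $\frac12\omega(C)$.
\end{claim}

\begin{proof}
We choose a set at random, from the root downwards. At a free vertex, we include each edge to a child according to an independent fair coin. A constrained vertex has a parent and at least one child. There we toss such coins for all the child edges but one, and decide on the last one so that the parity condition holds. The set obtained is admissible.

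By induction on the depth, each edge is included with probability $\frac12$. Indeed, modulo 2, the indicator of the last child edge of a constrained vertex $v$ is the sum of $k(v)$, the indicator of the parent edge of $v$, and the coins tossed at $v$. The indicator of the parent edge is uniform and independent of these coins, so the sum is uniform. Hence the expected weight is $\frac12\omega(C)$.
\end{proof}

\subsection{Phase II}

We first group the points into \emph{units}. A unit consists of one point or of two points with the same base, and this is the base of the unit. For each vertex $v$ of $C$ we proceed as follows.
\begin{itemize}
\item If $k(v)\equiv\deg_J(v)\pmod 2$, then each point with base $v$ is a unit by itself.
\item If the parities differ and $v\notin\{s,t\}$, then $v$ is free, so $k(v)\ge2$. Two of the points with base $v$ form one unit, and each of the others is a unit by itself.
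\item If the parities differ and $v\in\{s,t\}$, then $\deg_J(v)=0$. We put $v$ in no unit, and call $\{v\}$ an \emph{end cluster}.
\end{itemize}
In all cases, the number of units with base $v$ has the same parity as $\deg_J(v)$.

Next we pair up the units, from the leaves of $C$ towards the root. At a vertex $v$ we collect the units with base $v$, together with one unit received from each child whose edge belongs to $J$. The number of collected units is odd exactly when $v$ has a parent edge and this edge belongs to $J$. In that case we pass one unit to the parent. The remaining units are paired arbitrarily.

The union $Q=U\cup U'$ of two paired units is a \emph{regular cluster}, and it has between two and four points. Let $\gamma(Q)$ be the path in $C$, possibly trivial, between the bases of $U$ and $U'$. Exactly one unit is passed along each edge of $J$, and none along any other edge. Thus the paths $\gamma(Q)$ partition $J$. The regular clusters and the end clusters together partition $P$.

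\begin{claim}\label{clm:cluster}
For each regular cluster $Q$, there are a narrow spanning tree $F$ of $Q$ and a point $q$ on $\gamma(Q)$ such that, with $\rho=\max_{p\in Q}d(p,q)$,
\[
\omega(F)+2\rho\le 2\omega(\gamma(Q))+3h(Q).
\]
\end{claim}

\begin{proof}
Let $Q=U\cup U'$, let $u$ be the base of $U$, and put $\ell=\omega(\gamma(Q))$. Let $\mu$ and $\mu'$ be the largest values of $h$ on $U$ and on $U'$, where $\mu\ge\mu'$ without loss of generality. The unique spanning tree of $U$ is narrow and weighs at most $h(U)$, and the same holds for $U'$. We consider two cases.

\medskip\noindent\textbf{Case 1: $\mu\le\ell+\mu'$.}
Let $q$ be the point of $\gamma(Q)$ at distance $\frac12(\ell+\mu'-\mu)\in[0,\ell]$ from $u$. Then $2\rho\le\mu+\ell+\mu'$. We obtain $F$ by joining the trees of $U$ and $U'$ with Lemma~\ref{lem:link}. The new edge has length at most $\mu+\ell+\mu'$, so
\[
\omega(F)+2\rho\le h(Q)+2(\mu+\ell+\mu')\le 2\ell+3h(Q).
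\]

\medskip\noindent\textbf{Case 2: $\mu>\ell+\mu'$.}
Take $q=u$, so that $\rho=\mu$. Let $x\in U$ satisfy $h(x)=\mu$, and put $\nu=h(U)-\mu$. Start with the tree of $U'$. If $U$ has a point other than $x$, join it to this tree with Lemma~\ref{lem:link}. This adds an edge of length at most $\nu+\ell+\mu'$. Then join $x$ to the current tree in the same way. This adds an edge of length at most $\mu+\max\{\nu,\ell+\mu'\}\le\mu+\nu+\ell+\mu'$. Therefore
\[
\omega(F)+2\rho\le 2\ell+(3\mu+2\nu)+(h(U')+2\mu')\le 2\ell+3h(Q).\qedhere
\]
\end{proof}

We call $q$ the \emph{center} of $Q$ and $\rho$ its \emph{radius}. An end cluster $\{v\}$ has center $v$, radius $0$, and a tree with no edges.

\subsection{Phase III}

Let $W$ be a walk in $C$ from $s$ to $t$ that traverses each edge of $\Pi$ once and each other edge of $C$ twice. Its length is $2\omega(C)-\omega(\Pi)$, and it passes through all the centers. We order the clusters according to the first visits of $W$ to their centers, breaking ties arbitrarily. The end clusters $\{s\}$ and $\{t\}$, if present, are placed first and last, respectively. Denote the resulting sequence by $Q_1,\ldots,Q_m$, and let $F_i$, $q_i$ and $\rho_i$ be the tree, center and radius of $Q_i$. Since $W$ passes through $q_1,\ldots,q_m$ in this order,
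\begin{equation}\label{eq:walk}
\sum_{i=1}^{m-1}d(q_i,q_{i+1})\le 2\omega(C)-\omega(\Pi).
\end{equation}
We apply Lemma~\ref{lem:link} to this sequence and output the resulting tree $\cT$.

\subsection{Correctness}

Only $Q_1$ and $Q_m$ can consist of a single point, so Lemma~\ref{lem:link} applies. Hence $\cT$ is a narrow spanning tree of $P$, and by Claim~\ref{clm:narrow} it is a $\frac{2\pi}{3}$-ST.

Whichever endpoints are chosen, the link between $Q_i$ and $Q_{i+1}$ has length at most $\rho_i+d(q_i,q_{i+1})+\rho_{i+1}$. Each cluster meets at most two links. Therefore
\begin{align*}
\omega(\cT)&\le\sum_{i=1}^m\bigl(\omega(F_i)+2\rho_i\bigr)+\sum_{i=1}^{m-1}d(q_i,q_{i+1})\\
&\le 2\omega(J)+3h(P)+2\omega(C)-\omega(\Pi) &&\text{by Claim~\ref{clm:cluster} and \eqref{eq:walk}}\\
&\le 3\omega(C)+3h(P)-\omega(\Pi) &&\text{by Claim~\ref{clm:join}}\\
&=3\omega(T)-\omega(\Pi) &&\text{by \eqref{eq:split}.}
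\end{align*}

\noindent\textbf{The case of a path.}
Suppose that $T$ is a spanning path of $P$. Then each inner vertex $v$ of $C$ is constrained, with $k(v)=1$, so $J$ consists of every second edge of $T$. The regular clusters are the edges of $J$, and their centers are the midpoints of these edges. Thus the clusters are ordered along $T$. Two neighbors on $T$ lie in the same cluster or in consecutive clusters, and so they are at most three edges apart in $\cT$.

\medskip\noindent\textbf{Running time.}
We work in the real RAM model. A longest path and the normalized tree are found in time linear in the size of $T$, and the normalized tree has $O(n)$ vertices.

Phase~I is a bottom-up dynamic program. For each edge of $C$, and each decision on whether it belongs to $J$, we store the minimum weight of a completion in the subtree below it. The children of a vertex are combined one at a time, keeping the best value for each parity. This takes $O(n)$ time.

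In Phase~II, each tree $F_i$ is built in constant time. The centers are located by scanning the edge-disjoint paths $\gamma(Q)$, in $O(n)$ total time. The interior of an edge contains at most one center, so one traversal of $W$ orders the clusters. Finally, the links are found in $O(n)$ time by Lemma~\ref{lem:link}.

\medskip
We have proved the following.

\begin{theorem}\label{thm:main}
Let $P$ be a set of at least two points in the plane, let $T$ be a spanning tree or a Steiner tree for $P$, and let $\Pi$ be a longest path in $T$. In time linear in the size of $T$, one can construct a $\frac{2\pi}{3}$-ST $\cT$ of $P$ such that
\begin{enumerate}
\item[(i)] $\omega(\cT)\le 3\omega(T)-\omega(\Pi)$, and
\item[(ii)] if $T$ is a spanning path of $P$, then $\cT$ is a 3-hop spanner of $T$.
\end{enumerate}
Moreover, $\cT$ is narrow.
\end{theorem}

A Euclidean minimum spanning tree can be computed in $O(n\log n)$ time. Applying the theorem to it, and to a Steiner minimal tree $\SMT(P)$, gives the next result.

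\begin{corollary}
For every set $P$ of $n\ge2$ points in the plane, a $\frac{2\pi}{3}$-ST of weight less than $3\omega(\MST(P))$ can be computed in $O(n\log n)$ time. Moreover, the weight of a $\frac{2\pi}{3}$-MST of $P$ is less than $3\omega(\SMT(P))$.
\end{corollary}

Planarity was used only in Claim~\ref{clm:narrow}. Hence, in every dimension, the algorithm gives a narrow spanning tree that satisfies (i) and (ii). If $T$ is a spanning path, then the edges at each vertex of $\cT$ even lie in a circular cone of aperture $\frac{2\pi}{3}$. Indeed, either the vertex has at most two edges, or it has two links, both within $\frac{\pi}{3}$ of its third edge.

\section{A lower bound for smaller angles}

By Theorem~\ref{thm:main}, every spanning path can be replaced by a narrow tree of at most twice its weight. We now show that this fails already for a tree with one vertex of degree three.

Put $m=16$, $g_0=1$, and $g_j=12\cdot2^{-j}$ for $j\ge1$. Let
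\[
\ell_j=g_{j-1}+g_j \qquad\text{and}\qquad r_j=\ell_1+\cdots+\ell_j .
\]
Thus $r_0=0$, $r_1=7$, $\ell_2=9$, and $r_m<25$. Let $\eta=4g_{m-3}$, and note that $\eta<0.006$.

We begin with the points $r_0<r_1<\cdots<r_m$ on a line, which we call vertices $0,\ldots,m$. A spanning tree of these points is \emph{alternating} if each vertex is either \emph{right-going}, meaning that all its edges lead to the right, or \emph{left-going}, meaning that all lead to the left.

\begin{claim}\label{clm:line}
Every alternating tree weighs at least $2r_m-6-\eta$. If vertex $1$ is right-going, then the tree weighs at least $2r_m-1-\eta$.
\end{claim}

\begin{proof}
Gap $i$ is the interval between vertices $i-1$ and $i$, and its length is $\ell_i$. Let $c_i\ge1$ be the number of edges that cross it. Put $E_j=\sum_{i=j+1}^m(c_i-2)\ell_i$, so that the tree weighs $2r_m+E_0$.

Call gap $i$ \emph{split} if the edges that cross it start in pairwise different components of the forest induced on $\{0,\ldots,i-1\}$. If gap $i$ is split and $i<m$, then vertex $i$ is right-going. Otherwise, vertex $i$ and the components adjacent to it would have no edge to the rest of the tree, which contains vertex $m$. Consequently $c_{i+1}=c_i+\deg(i)$, and if $\deg(i)=1$, then gap $i+1$ is split as well.

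A gap with $c_j=1$ is split. So, if $c_j=1$ and $j\le m-4$, then one of the following holds:
\begin{equation}\label{eq:cases}
c_{j+1}\ge3;\qquad c_{j+1}=2,\ c_{j+2}\ge4;\qquad c_{j+1}=2,\ c_{j+2}=3,\ c_{j+3}\ge4 .
\end{equation}

We prove by downward induction that, for $1\le j\le m$,
\[
\text{(a)}\ \ E_j\ge-g_j-\eta, \qquad\qquad \text{(b)}\ \ E_j\ge g_j-\eta \ \text{ if } c_j=1 .
\]
For $j\ge m-3$ we have $E_j\ge-\sum_{i>j}\ell_i\ge-3g_j\ge g_j-\eta$, which gives both statements. Let $1\le j\le m-4$. If $c_{j+1}\ge2$, then $E_j\ge E_{j+1}\ge-g_j-\eta$. If $c_{j+1}=1$, then (b) for $j+1$ gives $E_j\ge-\ell_{j+1}+g_{j+1}-\eta=-g_j-\eta$. This proves (a). For (b), apply (a) at $j+1$, $j+2$ or $j+3$, according to the three cases of~\eqref{eq:cases}. We find that $E_j+\eta$ is at least, respectively,
\[
\ell_{j+1}-g_{j+1}=g_j,\qquad
2\ell_{j+2}-g_{j+2}=\tfrac54g_j,\qquad
\ell_{j+2}+2\ell_{j+3}-g_{j+3}=\tfrac{11}{8}g_j .
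\]
This proves (b).

If $c_1=1$, then $E_0=-7+E_1\ge-1-\eta$ by (b). If $c_1\ge2$, then $E_0\ge E_1\ge-6-\eta$ by (a). If $c_1\ge2$ and vertex $1$ is right-going, then $c_2\ge3$, and so $E_0\ge\ell_2+E_2\ge 6-\eta$. The claim follows.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a set $P$ of 49 points in the plane such that every narrow spanning tree of $P$ weighs more than $2.003\,\omega(\MST(P))$. In particular, $R(\alpha)>2.003$ for all $\alpha<\frac{2\pi}{3}$.
\end{theorem}

\begin{proof}
Take three rays from a point $o$, at mutual angles $\frac{2\pi}{3}$. Let $P$ consist of $o$ and of the points at distances $r_1,\ldots,r_m$ from $o$ on each ray. Then $\omega(\MST(P))\le3r_m<75$.

Let $\cT$ be a narrow spanning tree of $P$. All the neighbors of $o$ lie on one ray. Moreover, if $p\ne o$ has a neighbor farther out on its own ray, then all its neighbors are of this kind. Indeed, the direction from $p$ to any other point of $P$ makes an angle greater than $\frac{2\pi}{3}$ with the direction of the ray.

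Root $\cT$ at $o$, and let each other point \emph{own} the edge to its parent. An edge between two different rays is a \emph{cross edge}. For each ray, take the edges owned by its $m$ points, and replace each cross edge by the edge from its owner to $o$. The result is a spanning tree of $o$ and these $m$ points. By the previous paragraph it is alternating.

A cross edge whose owner is at distance $x$ from $o$ has length at least $\sqrt{x^2+7x+49}$, because its other endpoint is at distance at least $7$ from $o$. It is therefore longer than its replacement by at least
\[
f(x)=\sqrt{x^2+7x+49}-x .
\]
The function $f$ is decreasing, with $f(7)>5.12$ and $f(25)>4.13$.

By Claim~\ref{clm:line}, the ray that contains the neighbors of $o$ owns edges of total length at least $2r_m-6-\eta$. Consider either of the other two rays. In its alternating tree, every edge at $o$ replaces a cross edge. If vertex $1$ is right-going, then, counting one such edge, the ray owns a total length of at least
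\[
2r_m-1-\eta+4.13=2r_m+3.13-\eta .
\]
Otherwise vertex $1$ is a leaf adjacent to $o$, and $o$ has at least one more edge. The ray then owns at least
\[
2r_m-6-\eta+5.12+4.13=2r_m+3.25-\eta .
\]
Summing over the three rays,
\[
\omega(\cT)\ge6r_m-6+2\cdot3.13-3\eta>6r_m+0.24 .
\]
Hence $\omega(\cT)/\omega(\MST(P))>2+\frac{0.24}{75}>2.003$. The last assertion follows from Claim~\ref{clm:narrow}.
\end{proof}

\end{document}
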